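\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\partial_{12}}

\begin{document}

\title{A Characterization, up to Logarithms,\\ of Bounded Iterated Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The object of this paper is to identify, up to a power of a logarithm, the
functions $b$ whose iterated commutator with two Hilbert transforms is bounded on
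$L^2$. In one parameter the answer comes from the theorems of Nehari \cite{n} and
C.~Fefferman \cite{fst}: the gradient of the harmonic extension of $b$ must define
a Carleson measure. In two parameters there are several inequivalent notions of
Carleson measure. We show that the commutator is governed by the one in which only
\emph{holomorphic} test functions are allowed.

We work on the torus $\T^2$ with normalized Haar measure $m$, and write $H^p$ for
the holomorphic Hardy space of the bidisk $\D^2$. On the circle let $P_+$ be the
projection onto the nonnegative frequencies, $P_-=I-P_+$ and $H=P_+-P_-$. For
$\sigma\in\{+,-\}^2$ put $P_\sigma=P_{\sigma_1}\otimes P_{\sigma_2}$. If $M_b$ is
multiplication by $b\in L^2(\T^2)$, then on trigonometric polynomials
\[
 \mathcal C_b:=[[M_b,H_1],H_2]=4\sum_\sigma\sigma_1\sigma_2\,P_\sigma M_bP_{-\sigma}.
\]
Each of the four blocks is a little Hankel operator. For $b$ in
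$H^2_0:=z_1z_2H^2$, let
\[
 \norm b_*:=\sup\abs{\ip{z_1z_2fg}{b}},
\]
where $f,g$ run over the polynomials in the unit ball of $H^2$. Writing out the
matrices of the blocks gives
\begin{equation}\label{e.blocks}
 \norm{\mathcal C_b}=4\max_\sigma\norm{b_\sigma}_*,\qquad
 b_\sigma(z):=\sum_{k,l\ge1}\widehat b(\sigma_1k,\sigma_2l)\,z_1^kz_2^l .
\end{equation}
With $\dd=\partial_1\partial_2$ and $dA$ the area measure, we attach to $b$ the
measure
\[
 d\mu_b:=\sum_\sigma\abs{\dd b_\sigma}^2\,dV,\qquad
 dV:=(1-\abs{z_1}^2)(1-\abs{z_2}^2)\,dA(z_1)\,dA(z_2).
\]
The product $BMO$ seminorm of Chang and R.~Fefferman \cite{ch,cf} is given by
$\norm b_{BMO}^2=\sup_U\mu_b(T(U))/m(U)$, where $T(U)$ is the Carleson region over
an open set $U\subset\T^2$. Taking only rectangles $U$ gives rectangular $BMO$,
which is a strictly larger space \cite{ca,f}.

Ferguson and Sadosky \cite{fs} proved that
\begin{equation}\label{e.fs}
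 \norm b_{BMO(\mathrm{rect})}\lesssim\norm{\mathcal C_b}\lesssim\norm b_{BMO}.
\end{equation}
Ferguson and Lacey \cite{fl} stated that the second inequality can be reversed. An
estimate in their proof was shown to be false in \cite[\S10]{htv}, and the statement
itself has now been disproved by Limani, Perfekt and Rydhe \cite{lpr}, by Ma, Lu and
Zu \cite{mlz}, and by Domelevo, Petermichl and Volberg \cite{dpv}. It remains true
that a Hankel operator in a finite Schatten class has its symbol in product $BMO$
\cite{bp,lw}. But the question addressed in \cite{fl}, which symbols give bounded
commutators, is open again, and we know of no general bounds on the size of the symbol
that improve on \eqref{e.fs}.

For a positive measure $\mu$ on $\D^2$, let $K_p(\mu)$ be the least constant in
\[
 \int_{\D^2}\abs f^p\,d\mu\le K_p(\mu)\norm f_p^p,\qquad f\in H^p .
\]
Finiteness of $K_p(\mu)$ depends on $p$ \cite{lpr}. A much finer scale near $p=2$
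is obtained from the functions $\Psi_a(t):=t^2\log^a(e+t)$. Let $[\mu]_a$ be the
least constant in
\[
 \mu\{z\in\D^2:\abs{f(z)}>1\}\le[\mu]_a\int_{\T^2}\Psi_a(\abs f)\,dm,\qquad f\in H^2 .
\]
Our main result replaces both sides of \eqref{e.fs}.

\begin{theorem}\label{t.main}
There are absolute constants $c,C>0$ such that for all $b\in L^2(\T^2)$,
\begin{equation}\label{e.log}
 c\,[\mu_b]_{4}\le\norm{\mathcal C_b}^2\le C\,[\mu_b]_{-4}.
\end{equation}
In particular, whenever $1<p<2<q<\infty$,
\begin{equation}\label{e.pq}
 c_q\,K_q(\mu_b)\le\norm{\mathcal C_b}^2\le C_p\,K_p(\mu_b).
\end{equation}
\end{theorem}

So the commutator is bounded if $\mu_b$ is a Carleson measure for $H^p$ for some
$p<2$, and only if it is a Carleson measure for $H^q$ for every $q>2$. No a priori
assumption is made on $b$. Through the Cayley transform, \eqref{e.pq} holds as well
on $\mathbb R^2$, with the Hardy spaces of the product of two half-planes and the
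weight $y_1y_2$.

As conditions on measures, both sides of \eqref{e.pq} lie strictly between the two
sides of \eqref{e.fs}. The open set condition implies $K_p(\mu)<\infty$ by
\cite{ch}, and interpolation applied to \cite[Theorem~1.2]{lpr} shows that the
converse fails for every $p>1$. Finiteness of $K_q(\mu)$ implies the rectangle
condition, and here the converse fails by Carleson's example \cite{ca}, symmetrized
as in \cite{cd}.

The theorem is not an exact equivalence. It does not decide what happens at $p=2$,
and we make no claim that the exponents $\pm4$ are best possible. Nor do we treat
three or more parameters.

The lower bound is the harder half, and three ideas go into it. First, the Hankel
form extends, with the same norm, to two parameter Hardy martingales. This comes
from using the operator valued Nehari theorem of Page \cite{page} once in each
variable, and it gives us test functions that can be stopped exactly. Second, on
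martingales the form is essentially a sum of four paraproducts. A stopping rule on
the partially ordered time set, followed by the Rademacher--Menshov decomposition,
retains the principal paraproduct and annihilates its transpose. Third, the two
mixed paraproducts are controlled by the rectangular $BMO$ norm, up to an error that
a good-$\lambda$ inequality absorbs. This last estimate plays the part that
Journ\'e's lemma has in \cite{fl}.

Hardy martingales are taken from Varopoulos \cite{v} and Garling \cite{g}, and
lifting in one variable at a time goes back to Cotlar and Sadosky \cite{cs}. The
stopping time argument in our upper bound follows the pattern of \cite{cf,mptt}. A
precedent for describing Hankel forms by a holomorphic Carleson condition is the
theorem of Arcozzi, Rochberg, Sawyer and Wick \cite{arsw} on the Dirichlet space.

Theorem~\ref{t.main} has a dual form, which describes the functions that admit a
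weak factorization. By \cite{lpr,mlz} these do not exhaust $H^1$. Set
\[
 \norm h_\odot:=\inf\Bigl\{\sum_i\norm{f_i}_2\norm{g_i}_2:
 h=\sum_if_ig_i,\ f_i,g_i\in H^2\Bigr\}.
\]
Let $\mathcal W_p$ be the closed convex hull, for locally uniform convergence in
$\D^2$, of the functions $\abs F^p$ with $F$ in the unit ball of $H^p$. Define
\[
 N_p(h):=\inf_{W\in\mathcal W_p}
 \Bigl(\int_{\D^2}\frac{\abs{\dd(z_1z_2h)}^2}{W}\,dV\Bigr)^{1/2}.
\]

\begin{corollary}\label{c.fact}
Let $1<p<2<q<\infty$. Every holomorphic function $h$ on $\D^2$ satisfies
\[
 c_p\,N_p(h)\le\norm h_\odot\le C_q\,N_q(h).
\]
\end{corollary}

We can also say how much of the statement in \cite{fl} survives. Let
$\widetilde\mu$ be the image of $\mu$ under $(z_1,z_2)\mapsto(z_1,\bar z_2)$. By
Chang's theorem \cite{ch}, the open set constant of $\mu$ is comparable to the
embedding constant for Poisson integrals of $L^q$ functions. The projections
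$P_\sigma$ are bounded on $L^q$, so this is comparable to
$K_q(\mu)+K_q(\widetilde\mu)$. Hence \eqref{e.fs} and \eqref{e.pq} identify the
missing term:
\[
 \norm b_{BMO}^2\approx\norm{\mathcal C_b}^2+K_q(\widetilde\mu_b),\qquad 2<q<\infty .
\]
Further, if $u\ge0$ is pluriharmonic on $\D^2$, then
\[
 \mu_b\{u>1\}\lesssim\norm{\mathcal C_b}^2\,u(0).
\]
Thus the open set condition holds once the measure of the set is replaced by a
pluriharmonic capacity. To see this, let $v$ be the conjugate of $u$ with $v(0)=0$,
and apply \eqref{e.log} to $f=2(1-e^{-u-iv})$. This function has $\abs f\le4$ and
$\norm f_2^2\le8u(0)$, and $\abs f>1$ wherever $u>1$.

Section~\ref{s.one} collects the one dimensional tools. Theorem~\ref{t.main} and
Corollary~\ref{c.fact} are proved in Section~\ref{s.proof}. The appendix compares
the constants $K_p(\mu)$ and $[\mu]_a$. We write $A\lesssim B$ if $A\le CB$, where
$C$ depends at most on the exponents present, and $A\approx B$ if also
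$B\lesssim A$.

\section{Remarks on the one dimensional case}\label{s.one}

In one variable one passes from a bounded Hankel form to a Carleson measure by way
of a bounded symbol. On the bidisk that route is closed. In this section we record
some one dimensional facts that can still be used there, one variable at a time.

For $\omega\in\D$ let $\varphi_\omega(\zeta)=(\omega+\zeta)/(1+\bar\omega\zeta)$.
Fix $n\ge2$ and radii $\rho_1,\dots,\rho_n\in[0,\frac12]$, and put $\rho_{n+1}=1$.
On the probability space $\T^{n+1}$, with coordinates $\zeta_1,\dots,\zeta_{n+1}$,
define the random walk
\[
 Z_0=0,\qquad Z_j=\varphi_{Z_{j-1}}(\rho_j\zeta_j),\qquad Z:=Z_{n+1}\in\T .
\]
Let $\E_j$ be conditional expectation given $\zeta_1,\dots,\zeta_j$, and
$\Delta_j=\E_j-\E_{j-1}$. The mean value property gives $\E_ju(Z)=u(Z_j)$ when $u$
is harmonic in $\D$ and continuous up to the boundary. So for $j\le n$ the
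conditional density of $Z$ is the Poisson kernel $\mathcal P_{Z_j}$. By Harnack's
inequality,
\begin{equation}\label{e.harnack}
 \mathcal P_{Z_j}\le3\,\mathcal P_{Z_{j-1}},\qquad1\le j\le n .
\end{equation}

Call a Hilbert space valued function $F\in L^2(\T^{n+1})$ \emph{analytic} if each
$\Delta_jF$ has only positive frequencies in the variable $\zeta_j$. Equivalently,
every nonzero frequency of $F$ has a positive last nonzero entry. Such frequencies
form a semigroup. As $Z$ is bounded and analytic, multiplication by $Z$ preserves
analyticity. If $F,G$ are analytic and $\Gamma$ is a bounded bilinear form, then
$\E_{l-1}\Gamma(\Delta_lF,\Delta_lG)=0$ for all $l$, and therefore
\begin{equation}\label{e.mult}
 \E_j\,\Gamma(F,G)=\Gamma(\E_jF,\E_jG).
\end{equation}

\begin{lemma}\label{l.lift}
Let $\mathcal K,\mathcal L$ be separable Hilbert spaces, and let
$\Gamma_1,\dots,\Gamma_M$ be bounded bilinear forms on $\mathcal K\times\mathcal L$.
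Suppose that
\[
 \Bigl\lvert\int_\T\sum_{l=1}^M\bar\zeta^{\,l}\,\Gamma_l(f(\zeta),g(\zeta))\,dm(\zeta)\Bigr\rvert
 \le\norm f_2\norm g_2
\]
for all $f\in H^2(\D;\mathcal K)$ with $f(0)=0$ and all $g\in H^2(\D;\mathcal L)$.
Then
\[
 \Bigl\lvert\E\sum_{l=1}^M\bar Z^l\,\Gamma_l(F,G)\Bigr\rvert\le\norm F_2\norm G_2
\]
for all analytic $F,G$ with values in $\mathcal K,\mathcal L$ and $\E F=0$.
\end{lemma}

\begin{proof}
Set $\Gamma_l=0$ for $l>M$. The hypothesis says that the block Hankel matrix
$(\Gamma_{k+l+1})_{k,l\ge0}$ is a contraction. Page's theorem \cite{page} then
provides a weakly measurable family of bilinear forms $\Gamma(\zeta)$, of norm at
most one, with $\int\Gamma(\zeta)\zeta^l\,dm=\Gamma_l$ for all $l\ge1$. For $N>M$
its Fej\'er mean also has norm at most one, and equals
\[
 \sum_{l=1}^M\Bigl(1-\frac lN\Bigr)\bar\zeta^{\,l}\,\Gamma_l
 +\sum_{l=0}^{N-1}\zeta^l\Lambda_l
\]
for some bounded forms $\Lambda_l$. Put $\zeta=Z$, evaluate at $(F,G)$ and take
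expectations. By \eqref{e.mult} with $j=0$ we have $\E\Lambda_l(F,Z^lG)=0$. Now let
$N\to\infty$.
\end{proof}

The next lemma lets us return from the walk to the disk.

\begin{lemma}\label{l.green}
Let $\rho_1=0$, let $\rho_2,\rho_3,\dots$ be independent and uniform on
$[0,\frac12]$, and run the walk forever. Let $\mathcal G$ be the sum of the laws of
$Z_1,Z_2,\dots$. Then $d\mathcal G(z)\gtrsim(1-\abs z^2)^{-1}dA(z)$.
\end{lemma}

\begin{proof}
The coefficient of $\zeta_j$ in $Z_j-Z_{j-1}$ is $\rho_j(1-\abs{Z_{j-1}}^2)$, and
$\sum_j\E\abs{Z_j-Z_{j-1}}^2\le1$. Hence $\abs{Z_j}\to1$ almost surely.

Let $d$ be the hyperbolic distance and $\ell=d(0,\frac12)$, and fix $z\ne0$. The
walk starts at $0$ and its steps have length at most $\ell$. So it visits the
annulus $\{\omega:\abs{d(0,\omega)-d(0,z)}\le\ell/2\}$, which therefore has
$\mathcal G$-measure at least one. For a small absolute $c$, the points of the
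annulus with $\abs{\arg\omega-\arg z}\le c(1-\abs z)$ satisfy $d(\omega,z)<\ell$.
So does the origin, if it belongs to the annulus. By rotation invariance,
\[
 \mathcal G\{\omega:d(\omega,z)<\ell\}\gtrsim1-\abs z .
\]
One further step from any such $\omega$ has density $\gtrsim(1-\abs z)^{-2}$ at
$z$. The lemma follows.
\end{proof}

We use the Rademacher--Menshov decomposition in the following form. There are real
vectors $\alpha_i,\gamma_i\in\ell^2$, $i\ge1$, each with finitely many nonzero
coordinates, such that
\begin{equation}\label{e.rm}
 \alpha_i\cdot\gamma_{i'}=\one_{\{i<i'\}},\qquad
 \abs{\alpha_i}\lesssim\log(e+i),\qquad\abs{\gamma_i}\lesssim1 .
\end{equation}
Indeed, let $B_s=[2^s,2^{s+1})$ for $s\ge0$. For each $s$ introduce a coordinate in
which $\alpha_i$ equals $(s+1)\one_{B_s}(i)$ and $\gamma_i$ equals
$(s+1)^{-1}\one_{\{i\ge2^{s+1}\}}$. For each dyadic interval $L\subset B_s$ of
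length at least two, with left and right halves $L^-$ and $L^+$, introduce a
coordinate in which $\alpha_i$ equals $s^{1/2}\one_{L^-}(i)$ and $\gamma_i$ equals
$s^{-1/2}\one_{L^+}(i)$. If $i<i'$, exactly one coordinate contributes to
$\alpha_i\cdot\gamma_{i'}$, and otherwise none does. For $i\in B_s$ we have
$\abs{\alpha_i}^2\le2(s+1)^2$ and $\abs{\gamma_i}^2\le1+\pi^2/6$.

Finally, suppose that $T$ is a sublinear operator, acting on scalar or Hilbert
space valued functions, which is bounded on $L^r$ for all $1<r<\infty$. Then
\begin{equation}\label{e.modular}
 \int\Psi_a(\abs{Th})\lesssim\int\Psi_a(\abs h),\qquad-4\le a\le4 .
\end{equation}
This is Marcinkiewicz's argument. The function $\Psi_a$ is increasing and doubling,
so splitting $h$ at height $2^k$ bounds the left side by a multiple of
\[
 \sum_{k\in\mathbb Z}\Psi_a(2^k)\int
 \min\bigl(\abs{2^{-k}h}^{3/2},\abs{2^{-k}h}^{3}\bigr)\lesssim\int\Psi_a(\abs h).
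\]

\section{Proof of the main theorem}\label{s.proof}

By \eqref{e.blocks} it is enough to consider $b\in H^2_0$, for which
$d\mu_b=\abs{\dd b}^2dV$, and to prove
\[
 [\mu_b]_4\lesssim\norm b_*^2\lesssim[\mu_b]_{-4}.
\]
Then \eqref{e.pq} follows from Lemma~\ref{l.const} of the appendix.

We start with the lower bound. The Fej\'er means of $b$ are averages of rotations of
$b$, so they have no larger norm $\norm\cdot_*$. They converge to $b$ locally
uniformly. By Fatou's lemma we may therefore assume that $b$ is a polynomial and
that $\norm b_*\le1$.

Take the product of two copies of the probability space of Section~\ref{s.one}. The
objects belonging to the second copy are written $\zeta'_k$, $\rho'_k$, $Z'_k$,
$\E'_k$ and $\Delta'_k$. The radii are arbitrary and fixed for now. No constant
below depends on them or on $n$. Let $\mathcal F_{jk}$ be generated by
$\zeta_1,\dots,\zeta_j,\zeta'_1,\dots,\zeta'_k$. For $u=(j,k)$ put
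\[
 F_u=\E_j\E'_kF,\qquad F^-_u=F_{j-1,k-1},\qquad d_uF=\Delta_j\Delta'_kF .
\]
Unless stated otherwise, $u=(j,k)$ ranges over $\{1,\dots,n\}^2$.

A \emph{Hardy martingale} will mean a bounded $\C^N$-valued function $F$ with
$F=\sum_ud_uF$, such that each $d_{jk}F$ has only positive frequencies in $\zeta_j$
and in $\zeta'_k$. A family $(\theta_u)$ is \emph{predictable} if $\theta_{jk}$ is
$\mathcal F_{j-1,k-1}$-measurable. Multiplying the differences of a Hardy martingale
by a bounded predictable family gives another Hardy martingale. We write $F\cdot G$
for the bilinear dot product.

Let $B=b(Z,Z')$, so that $B_{jk}=b(Z_j,Z'_k)$. Since $b$ is holomorphic and vanishes
on the coordinate axes, $B_{nn}$ is a Hardy martingale. The hypothesis on $b$ enters
only through the next lemma.

\begin{lemma}\label{l.two}
For all Hardy martingales $F,G$,
\begin{equation}\label{e.hankel}
 \abs{\E\,(F\cdot G)\bar B}\le\norm F_2\norm G_2 .
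\end{equation}
Moreover, for $1\le j,k\le n$,
\begin{equation}\label{e.rect}
 \E\Bigl[\,\sum_{j'\ge j,\;k'\ge k}\abs{d_{j'k'}B}^2\Bigm|\mathcal F_{jk}\Bigr]\le9 .
\end{equation}
In particular $\abs{d_uB}\le3$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to prove \eqref{e.hankel} for scalar
$F,G$. Apply Lemma~\ref{l.lift} in the first variable, with $\mathcal K=zH^2(\D)$
and $\mathcal L=H^2(\D)$. It shows that
\[
 (F,G)\longmapsto\E\int_\T F\,G\;\overline{b(Z,\zeta)}\,dm(\zeta)
\]
is contractive on functions on $\T^{n+1}\times\T$ that are analytic in each factor,
with $F$ of mean zero in each factor. This is the hypothesis of the same lemma in
the second variable, when $\mathcal L$ is the space of analytic functions on
$\T^{n+1}$ and $\mathcal K$ is its mean zero subspace. The conclusion is
\eqref{e.hankel}.

For $z\in\D^2$ write
$\Box_zb(\zeta)=b(\zeta)-b(z_1,\zeta_2)-b(\zeta_1,z_2)+b(z)$. If $f$ is the
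normalized reproducing kernel at $z$, then
\[
 P_{++}\bigl(\overline{\zeta_1\zeta_2f}\,b\bigr)
 =\Box_zb\cdot\prod_{i=1,2}\frac{(1-\abs{z_i}^2)^{1/2}}{\zeta_i-z_i},
\]
and this has norm at most $\norm b_*$. That is,
$\int\abs{\Box_zb}^2\,\mathcal P_{z_1}\otimes\mathcal P_{z_2}\,dm\le1$.

Now take $z=(Z_{j-1},Z'_{k-1})$. Then $\Box_zb(Z,Z')$ is the sum of the $d_{j'k'}B$
over $j\le j'\le n+1$ and $k\le k'\le n+1$. These terms are conditionally orthogonal
given $\mathcal F_{jk}$. By \eqref{e.harnack}, the conditional density of $(Z,Z')$
is at most $9\,\mathcal P_{z_1}\otimes\mathcal P_{z_2}$. This proves
\eqref{e.rect}.
\end{proof}

\subsection{The Main Steps in the Lower Bound}

For a scalar Hardy martingale $f$ and $t>0$ set
\[
 \nu(f,t):=\E\sum_u\one_{\{\abs{f^-_u}>t\}}\abs{d_uB}^2 .
\]
The martingale form of the lower bound is
\begin{equation}\label{e.mart}
 \nu(f,1)\lesssim\E\Psi_4(\abs f).
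\end{equation}
We deduce it from the good-$\lambda$ inequality
\begin{equation}\label{e.good}
 \nu(f,2)\lesssim\log(1/\eta)\,\bigl(\eta\,\nu(f,1)+\E\Psi_4(\abs f)\bigr),
 \qquad0<\eta<\tfrac14 .
\end{equation}
Let $K$ be the best constant in \eqref{e.mart}. Chebyshev's inequality gives
$K\le9n^2<\infty$. Since $\nu(f,1)=\nu(2f,2)$ and $\Psi_4$ is doubling,
\eqref{e.good} yields $K\lesssim\log(1/\eta)(\eta K+1)$. A small absolute choice of
$\eta$ then gives $K\lesssim1$. So we fix $f$ and prove \eqref{e.good}.

\medskip

We first define a clock. Write $v\prec u$ if both coordinates of $v$ are strictly
smaller than those of $u$, so that $f^-_u=\sum_{v\prec u}d_vf$. Define positive
integers $\tau_u$ recursively. Let $t_u=\max_{v\prec u}\tau_v$, with $t_u=1$ if
there is no such $v$, and put
\[
 \tau_u=
 \begin{cases}
  t_u&\text{if }\bigl\lvert\sum_{v\prec u,\ \tau_v=t_u}d_vf\bigr\rvert\le1,\\
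  t_u+1&\text{otherwise.}
 \end{cases}
\]
The family $(\tau_u)$ is predictable and bounded by $n$, and $\tau_v\le\tau_u$
whenever $v\prec u$. In both cases of the definition,
\begin{equation}\label{e.rem}
 r_u:=\sum_{v\prec u,\ \tau_v=\tau_u}d_vf\qquad\text{satisfies}\qquad\abs{r_u}\le1,
\end{equation}
since in the second case the sum is empty.

The clock does not run far. Let $\tau^*=\max_u\tau_u$ and
$f^i=\sum_u\one_{\{\tau_u=i\}}d_uf$. Suppose that $\tau^*>i\ge1$, and among the
$u=(j,k)$ with $\tau_u>i$ choose one with $j+k$ least. Then $t_u=i$ and
$\abs{(f^i)^-_u}>1$. Hence $\tau^*-1\le\sum_i\max_u\abs{(f^i)_u}^2$. The $f^i$ are
orthogonal and sum to $f$, so Doob's inequality in each variable gives
\begin{equation}\label{e.clock}
 \E(\tau^*-1)\le16\norm f_2^2 .
\end{equation}

The test functions are the Hardy martingales
\[
 g=\sum_u\one_{\{\abs{f^-_u}>2\}}\frac{d_uB}{f^-_u},\qquad
 F=\sum_u\alpha_{\tau_u}\,d_uf,\qquad G=\sum_u\gamma_{\tau_u}\,d_ug,
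\]
with $\alpha_i,\gamma_i$ as in \eqref{e.rm}. By orthogonality,
\begin{equation}\label{e.G}
 \norm G_2^2\lesssim\nu(f,2).
\end{equation}

Applying \eqref{e.mult} in each variable gives $(F\cdot G)_u=F_u\cdot G_u$. Taking
mixed differences, we get the algebraic identity
\begin{equation}\label{e.product}
\begin{split}
 d_u(F\cdot G)={}&F^-_u\cdot d_uG+G^-_u\cdot d_uF-d_uF\cdot d_uG\\
 &+\Delta_j\E'_kF\cdot\E_j\Delta'_kG+\E_j\Delta'_kF\cdot\Delta_j\E'_kG .
\end{split}
\end{equation}
Also $\E(F\cdot G)\bar B=\E\sum_ud_u(F\cdot G)\,\overline{d_uB}$, because
$\E_0B=\E'_0B=0$ and $F\cdot G$ is $\mathcal F_{nn}$-measurable.

By \eqref{e.rm}, the first term of \eqref{e.product} is
\[
 F^-_u\cdot d_uG=\sum_{v\prec u}\one_{\{\tau_v<\tau_u\}}\,d_vf\;d_ug
 =(f^-_u-r_u)\,d_ug .
\]
From \eqref{e.rem} and the definition of $g$ it follows that
\[
 \operatorname{Re}\,\E\sum_u(F^-_u\cdot d_uG)\,\overline{d_uB}\ge\tfrac12\,\nu(f,2).
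\]
The second term vanishes, because the clock is monotone:
\[
 G^-_u\cdot d_uF=\sum_{v\prec u}\one_{\{\tau_u<\tau_v\}}\,d_vg\;d_uf=0 .
\]
The third term contributes at most $3\norm F_2\norm G_2$. Together with
\eqref{e.hankel}, this shows
\begin{equation}\label{e.split}
 \tfrac12\,\nu(f,2)\le4\norm F_2\norm G_2+\mathcal M_1+\mathcal M_2,
\end{equation}
where
\[
 \mathcal M_1:=\E\sum_{j,k}\abs{\Delta_j\E'_kF}\,\abs{\E_j\Delta'_kG}\,\abs{d_{jk}B}
\]
and $\mathcal M_2$ is the same expression with the two variables interchanged.

We claim that
\begin{itemize}
\item[(i)] $\E\Psi_2(\abs F)\lesssim\E\Psi_4(\abs f)$;
\item[(ii)] $\mathcal M_1^2+\mathcal M_2^2\lesssim\log(1/\eta)
 \bigl(\eta\,\nu(f,1)+\E\Psi_2(\abs F)+\E\Psi_2(\abs f)\bigr)\norm G_2^2$.
\end{itemize}
Square \eqref{e.split}, insert (i), (ii) and \eqref{e.G}, and divide by the finite
number $\nu(f,2)$, which we may assume is positive. The result is \eqref{e.good}.

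\medskip

To prove (i), let $Sh=(\sum_u\abs{d_uh}^2)^{1/2}$. By Burkholder's inequality for
Hilbert space valued martingales, applied in each variable, the map
$h\mapsto(d_uh)_u$ is bounded from $L^r$ to $L^r(\ell^2)$ for $1<r<\infty$.
Applying \eqref{e.modular} to this map and to its adjoint gives
$\E\Psi_a(\abs h)\approx\E\Psi_a(Sh)$ for Hardy martingales $h$. By \eqref{e.rm},
$SF\lesssim\log(e+\tau^*)\,Sf$. For $s\ge0$ and integers $t\ge1$ we have
\[
 \Psi_2\bigl(s\log(e+t)\bigr)\lesssim\Psi_4(s)+(t-1).
\]
Indeed, if $t\le1+s^4$ then $\log(e+t)\lesssim\log(e+s)$. Otherwise $t\ge2$ and
$s\le t^{1/4}$, so the left side is $\lesssim t\le2(t-1)$. Now (i) follows from
\eqref{e.clock}.

\subsection{Verifying the Estimate (ii)}

The construction is symmetric in the two variables, so we treat only
$\mathcal M_1$. Let $\widetilde F=(F,f)$, and set
\[
 e_{jk}=\max_{k'\le k}\abs{\Delta_j\E'_{k'}\widetilde F}^2,\qquad
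 a_{jk}=e_{jk}+\E_{j-1}e_{jk},\qquad A_{jk}=\sum_{j'\le j}a_{j'k}.
\]
Let $\Theta(t)=t\log^2(e+t)$. This function is increasing, convex and doubling, and
$\Theta(t^2)\approx\Psi_2(t)$. We use the weight
\[
 w_{jk}=\eta\,\one_{\{\abs{f^-_{jk}}>1\}}+\Theta(A_{jk}).
\]
With the convention $0/0=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e.cs}
 \mathcal M_1^2\le\E\sum_{j,k}w_{jk}\abs{d_{jk}B}^2\;\cdot\;
 \E\sum_{j,k}\frac{a_{jk}}{w_{jk}}\abs{\E_j\Delta'_kG}^2 .
\end{equation}

\subsubsection{The first factor}

The first summand of $w_{jk}$ contributes $\eta\,\nu(f,1)$. For the second, note
that $\Theta(A_{jk})$ is $\mathcal F_{jk}$-measurable and vanishes when $j=0$ or
$k=0$. Both $A_{j-1,k}$ and $a_{jk}$ increase with $k$, and so by convexity does
$\Theta(A_{jk})-\Theta(A_{j-1,k})$. Thus
\[
 \Theta(A_{jk})=\sum_{j'\le j,\;k'\le k}\delta_{j'k'},
\]
where $\delta_{j'k'}\ge0$ is $\mathcal F_{j'k'}$-measurable. Interchanging the sums
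and using the rectangular condition \eqref{e.rect},
\[
 \E\sum_{j,k}\Theta(A_{jk})\abs{d_{jk}B}^2\le9\,\E\sum_{j',k'}\delta_{j'k'}
 =9\,\E\Theta(A_{nn}).
\]

We now quote two standard martingale inequalities. The convexity lemma of
Burkholder, Davis and Gundy \cite{bdg} says that
$\E\Theta(\sum_j\E_{j-1}x_j)\lesssim\E\Theta(\sum_jx_j)$ for nonnegative $x_j$. The
vector valued Doob inequality \cite[\S3.2]{hnvw} says that
$(h_j)\mapsto(\max_k\abs{\E'_kh_j})$ is bounded on $L^r(\ell^2)$ for $1<r<\infty$.
Combined with Burkholder's inequality, the latter shows that
\[
 h\longmapsto\Bigl(\sum_j\max_k\abs{\E'_k\Delta_jh}^2\Bigr)^{1/2}
\]
is bounded on each such $L^r$. So by \eqref{e.modular},
\[
 \E\Theta(A_{nn})\lesssim\E\Theta\Bigl(\sum_je_{jn}\Bigr)
 \lesssim\E\Psi_2(\abs{\widetilde F})
 \lesssim\E\Psi_2(\abs F)+\E\Psi_2(\abs f).
\]

\subsubsection{The second factor}

It remains to show that the second factor in \eqref{e.cs} is
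$\lesssim\log(1/\eta)\norm G_2^2$. Fix $k$ and drop it from the notation. The
sequence $\xi_j=f_{j,k-1}$ is a martingale in $j$, and
\[
 \xi_{j-1}=f^-_{jk},\qquad\abs{\xi_j-\xi_{j-1}}^2\le a_j,\qquad
 s_j:=\sum_{i\le j}\E_{i-1}\abs{\xi_i-\xi_{i-1}}^2\le A_j .
\]
The key point is a one parameter Carleson condition, which holds from those times at
which $f$ is large:
\begin{equation}\label{e.carl}
 \E_l\sum_{j\ge l}\frac{a_j}{w_j}\lesssim\log(1/\eta)
 \qquad\text{on the set }\{\abs{\xi_{l-1}}>2\}.
\end{equation}
To prove it, divide the indices $j\ge l$ with $a_j>0$ into three classes.

The first class has $A_j>\eta$. Here we use $w_j\ge\Theta(A_j)\ge A_j$. The earliest
index contributes at most one. The others together contribute at most
$\int_\eta^\infty dt/\Theta(t)\lesssim\log(1/\eta)$.

The second class has $A_j\le\eta$ and $\abs{\xi_{j-1}}>1$. Here $w_j\ge\eta$, so the
total contribution is at most one.

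The third class has $A_j\le\eta$ and $\abs{\xi_{j-1}}\le1$. For such an index $j>l$,
and $\abs{\xi_l-\xi_{l-1}}\le\eta^{1/2}\le\frac12$. Consequently
$\abs{\xi_{j-1}-\xi_l}\ge\frac12$. Let $t$ be one of the numbers
$\eta,\eta/2,\eta/4,\dots$. The indices with $t/2<A_j\le t$ contribute at most $2$
in total. If one of them is in the third class, then $s_j\le t$, and so some partial
sum of
\[
 \sum_{i>l}\one_{\{s_i\le t\}}(\xi_i-\xi_{i-1})
\]
has modulus at least $\frac12$. Since $s_i$ is known at time $i-1$, these partial
sums form a martingale, whose conditional variance at time $l$ is at most $t$. By
Kolmogorov's inequality the event has conditional probability at most $4t$. Summing
over $t$, the third class contributes at most $16\eta$ to \eqref{e.carl}, which is
now proved.

Let $Y_j=\E_j\Delta'_kG$ and $Y^*_j=\max_{i\le j}\abs{Y_i}$, so that $Y_0=0$. If
$Y^*_l>Y^*_{l-1}$ then $d_{lk}G\ne0$. By the definition of $G$ this forces
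$\abs{\xi_{l-1}}>2$. So \eqref{e.carl} is available whenever it is needed, and
\begin{align*}
 \E\sum_j\frac{a_j}{w_j}\abs{Y_j}^2
 &\le\E\sum_l\bigl((Y^*_l)^2-(Y^*_{l-1})^2\bigr)\,\E_l\sum_{j\ge l}\frac{a_j}{w_j}\\
 &\lesssim\log(1/\eta)\,\E(Y^*_n)^2\lesssim\log(1/\eta)\,\norm{\Delta'_kG}_2^2 .
\end{align*}
Summing over $k$ completes the proof of (ii), and with it that of \eqref{e.mart}.

\subsection{The Return to the Bidisk}

Let $f\in H^2$, and take $\rho_1=\rho'_1=0$. Then the walks do not depend on
$\zeta_1,\zeta'_1$, and $h=\zeta_1\zeta'_1f(Z_n,Z'_n)$ is a Hardy martingale with
\[
 \abs{h_{jk}}=\abs{f(Z_j,Z'_k)},\qquad j,k\ge1 .
\]
The function $\Psi_4=\Theta^2$ is increasing and convex. So Jensen's inequality
gives $\E\Psi_4(\abs h)\le\int\Psi_4(\abs f)\,dm$.

The coefficient of $\zeta_j\zeta'_k$ in $d_{jk}B$ is
\[
 \rho_j\rho'_k\,(1-\abs{Z_{j-1}}^2)(1-\abs{Z'_{k-1}}^2)\,\dd b(Z_{j-1},Z'_{k-1}),
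\]
and its squared modulus is at most
$\E[\abs{d_{jk}B}^2\mid\mathcal F_{j-1,k-1}]$. Insert this in \eqref{e.mart} for $h$,
keeping the terms with $j,k\ge2$. Average over independent radii as in
Lemma~\ref{l.green}, noting that $\rho_j$ is independent of $Z_{j-1}$, and let
$n\to\infty$. We obtain
\[
 \int_{\{\abs f>1\}}\abs{\dd b}^2\prod_{i=1,2}(1-\abs{z_i}^2)^2\,d\mathcal G(z_i)
 \lesssim\int_{\T^2}\Psi_4(\abs f)\,dm .
\]
By Lemma~\ref{l.green}, the left side is $\gtrsim\mu_b\{\abs f>1\}$. This proves
$[\mu_b]_4\lesssim\norm b_*^2$.

\subsection{The Upper Bound}

Let $h,b$ be holomorphic on $\D^2$ and vanish on the coordinate axes, and suppose
that one of them is a polynomial. Then
\begin{equation}\label{e.pair}
 \abs{\ip hb}\lesssim\int_{\D^2}\abs{\dd h}\,\abs{\dd b}\,dV .
\end{equation}
With the weights $\log(1/\abs{z_i})$ in place of $1-\abs{z_i}^2$, this follows from
the Littlewood--Paley identity. The weights can be exchanged because the means of
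$\abs{\dd h\,\dd b}$ over tori increase with each radius. So the bound
$\norm b_*^2\lesssim[\mu_b]_{-4}$ follows from the case $\beta=\abs{\dd b}$ of the
next proposition.

\begin{proposition}\label{p.upper}
Let $\beta\ge0$ be measurable on $\D^2$, and $d\mu=\beta^2dV$. Then for
$f,g\in H^2$,
\[
 \int_{\D^2}\abs{\dd(fg)}\,\beta\,dV\lesssim[\mu]_{-4}^{1/2}\norm f_2\norm g_2 .
\]
\end{proposition}

\begin{proof}
Normalize so that $[\mu]_{-4}=\norm f_2=\norm g_2=1$. We have
\[
 \dd(fg)=f\,\dd g+g\,\dd f+\partial_1f\,\partial_2g+\partial_2f\,\partial_1g .
\]
Since $\int\abs{\dd g}^2dV\lesssim1$, and $K_2(\mu)\lesssim1$ by
Lemma~\ref{l.const}, the Cauchy--Schwarz inequality disposes of the first term, and
likewise of the second. By symmetry we need only consider the third.

For a dyadic arc $I$ of normalized length $\abs I$ let
\[
 Q_I=\{r\zeta:\zeta\in I,\ 1-\abs I\le r<1-\abs I/2\}.
\]
For $R=I\times J$ let $Q_R=Q_I\times Q_J$, and put
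\[
 a_R=\abs I\sup_{Q_R}\abs{\partial_1f},\qquad
 c_R=\abs J\sup_{Q_R}\abs{\partial_2g}.
\]
The sets $Q_R$ partition $\D^2$, and $V(Q_R)\lesssim\abs R^3$. So it suffices to
prove
\begin{equation}\label{e.goal}
 \sum_Ra_R\,c_R\,\abs R^{1/2}\mu(Q_R)^{1/2}\lesssim1,
\end{equation}
where $R$ ranges over an arbitrary finite family of dyadic rectangles with $a_R>0$.

Let $u_I(x_2)=\sup_{J\ni x_2}a_{I\times J}$ and
$v_J(x_1)=\sup_{I\ni x_1}c_{I\times J}$, and define $\Sigma$ on $\T^2$ by
\[
 \Sigma(x)^2=\sum_{I\ni x_1}u_I(x_2)^2+\sum_{J\ni x_2}v_J(x_1)^2 .
\]
Let $Q_I^*$ be the $\abs I/4$-neighborhood of $Q_I$. Subharmonicity in the first
variable and the nontangential maximal theorem in the second give
\[
 \sum_I\abs I\,\norm{u_I}_2^2\lesssim
 \sum_I\abs I\int_{Q_I^*}\norm{\partial_1f(\omega,\cdot)}_2^2\,dA(\omega)\lesssim1 .
\]
The same holds for the $v_J$, so $\norm\Sigma_2\lesssim1$.

For $\lambda\in2^{\mathbb Z}$, let $\mathcal R_\lambda$ consist of the rectangles of
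our family for which $\lambda$ is the least power of two with
$\abs{R\cap\{\Sigma>\lambda\}}\le\abs R/2$. Each rectangle lies in exactly one class,
because $\Sigma\ge a_R>0$ on $R$. Let $\Omega_\lambda$ be the union of
$\mathcal R_\lambda$. The strong maximal theorem gives
$\abs{\Omega_\lambda}\lesssim\abs{\{\Sigma>\lambda/2\}}$, and hence
$\sum_\lambda\lambda^2\abs{\Omega_\lambda}\lesssim1$. We fix $\lambda$ and show that
$\mathcal R_\lambda$ contributes $\lesssim\lambda^2\abs{\Omega_\lambda}$ to
\eqref{e.goal}.

The set $E=\Omega_\lambda\cap\{\Sigma\le\lambda\}$ contains at least half of each
$R\in\mathcal R_\lambda$. For $R=I\times J\in\mathcal R_\lambda$ put
\[
 A_R=\sum_{I'\supset I,\ I'\times J\in\mathcal R_\lambda}a_{I'\times J}^2 .
\]
Evaluating $\Sigma$ at a point of $R\cap E$ shows that $0<A_R\le\lambda^2$. For
$s\ge1$ let $\mathcal R^s$ consist of the $R\in\mathcal R_\lambda$ with
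$4^{-s}\lambda^2<A_R\le4^{1-s}\lambda^2$. Then
\begin{equation}\label{e.lebesgue}
\begin{split}
 \sum_{R\in\mathcal R^s}a_R^2c_R^2\abs R
 &\le2\int_E\sum_{J\ni x_2}v_J(x_1)^2
 \sum_{I\ni x_1,\ I\times J\in\mathcal R^s}a_{I\times J}^2\;dm(x)\\
 &\lesssim4^{-s}\lambda^4\abs{\Omega_\lambda},
\end{split}
\end{equation}
since the inner sum is at most $A_{I\times J}$ for the smallest $I$ that occurs in
it.

To bound the $\mu$-mass of $\mathcal R^s$ we build a holomorphic test function. Let
\[
 \widetilde u_I(x_2)=\max\{a_{I\times J}:I\times J\in\mathcal R_\lambda,\ x_2\in J\},
 \qquad\widetilde\Sigma(x)^2=\sum_{I\ni x_1}\widetilde u_I(x_2)^2,
\]
an empty maximum being zero. Then $\widetilde\Sigma$ is supported in
$\Omega_\lambda$. For $R\in\mathcal R_\lambda$ we have
$a_R\le2\abs R^{-1}\int_{R\cap E}u_I(x_2)\,dm$. So $\widetilde u_I$ is at most twice
the dyadic maximal function of
$x_2\mapsto u_I(x_2)\abs I^{-1}\int_I\one_E(x_1,x_2)\,dm(x_1)$. Therefore
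\begin{equation}\label{e.tilde}
 \norm{\widetilde\Sigma}_2^2\lesssim\int_E\Sigma^2\,dm\le\lambda^2\abs{\Omega_\lambda}.
\end{equation}

Let $\mathcal H\phi(z)=\int_\T\frac{\zeta+z}{\zeta-z}\phi(\zeta)\,dm(\zeta)$. Define
$\Phi=(\Phi_I)_I$, which has finitely many nonzero components, by
\[
 \Phi_I(z)=\mathcal H\one_I(z_1)\,\mathcal H\widetilde u_I(z_2).
\]
For $\phi\ge0$, the real part of $\mathcal H\phi$ is the Poisson integral of $\phi$.
So if $R=I\times J$ and $I'\times J$ lie in $\mathcal R_\lambda$ and $I'\supset I$,
then $\abs{\Phi_{I'}}\gtrsim a_{I'\times J}$ on $Q_R$. Thus $\abs\Phi^2\gtrsim A_R$
on $Q_R$. The operator $\mathcal H\otimes\mathcal H$ is bounded on
$L^r(\T^2;\ell^2)$ for $1<r<\infty$. By Lemma~\ref{l.const}(c) and
\eqref{e.modular},
\begin{equation}\label{e.mass}
 \sum_{R\in\mathcal R^s}\mu(Q_R)\le\mu\{\abs\Phi>c\,2^{-s}\lambda\}
 \lesssim\int_{\T^2}\Psi_{-4}(2^s\widetilde\Sigma/\lambda)\,dm
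 \lesssim s^{-4}4^s\abs{\Omega_\lambda}.
\end{equation}
For the last step, the set where $\widetilde\Sigma\le2^{-s/2}\lambda$ contributes at
most $2^s\abs{\Omega_\lambda}$. On its complement the logarithm is $\gtrsim s$, and
\eqref{e.tilde} applies.

By \eqref{e.lebesgue}, \eqref{e.mass} and the Cauchy--Schwarz inequality,
$\mathcal R^s$ contributes $\lesssim s^{-2}\lambda^2\abs{\Omega_\lambda}$ to
\eqref{e.goal}. This is summable in $s$.
\end{proof}

Theorem~\ref{t.main} is proved.

\subsection{Weak Factorization}

We now prove Corollary~\ref{c.fact}. Write $\phi=\abs{\dd(z_1z_2h)}$.

Suppose that $N_q(h)<\infty$. By Fatou's lemma, $\int W\,d\mu\le K_q(\mu)$ for all
$W\in\mathcal W_q$. So for a polynomial $b\in H^2_0$, the inequality \eqref{e.pair}
and the lower bound in \eqref{e.pq} give
\[
 \abs{\ip{z_1z_2h}b}\lesssim N_q(h)\,K_q(\mu_b)^{1/2}\lesssim N_q(h)\norm b_* .
\]
Thus $h$ defines a bounded linear functional on the space of finite rank forms
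$(f,g)\mapsto\ip{z_1z_2fg}b$. By the Hahn--Banach theorem it extends to all compact
bilinear forms on $H^2\times H^2$. The extension is given by a trace class tensor
$\sum_if_i\otimes g_i$ with $\sum_i\norm{f_i}_2\norm{g_i}_2\lesssim N_q(h)$. Taking
$b$ to be a monomial shows that $h=\sum_if_ig_i$.

Conversely, suppose that $\norm h_\odot<1$. Proposition~\ref{p.upper} and
Lemma~\ref{l.const} give
\begin{equation}\label{e.dual}
 \int_{\D^2}\phi\,\beta\,dV\lesssim K_p(\beta^2dV)^{1/2}\qquad\text{for all }\beta\ge0 .
\end{equation}
The convex set $\mathcal W_p$ is compact, by the Arzel\`a--Ascoli theorem. Given a
compact set $E\subset\D^2$, let $W\in\mathcal W_p$ minimize
$\mathcal I=\int_E\phi^2(1+W)^{-1}dV$, and put $\beta=\one_E\,\phi/(1+W)$. If $F$ is
in the unit ball of $H^p$, differentiating along the segment from $W$ to $\abs F^p$
gives
\[
 \int\abs F^p\beta^2\,dV\le\int W\beta^2\,dV\le\mathcal I .
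\]
So $K_p(\beta^2dV)\le\mathcal I$, and \eqref{e.dual} reads
$\mathcal I\lesssim\mathcal I^{1/2}$. That is, $\mathcal I\lesssim1$. Let $E$
exhaust $\D^2$ and pass to a convergent subsequence of the minimizers. By Fatou's
lemma the limit $W$ satisfies $\int\phi^2(1+W)^{-1}dV\lesssim1$. Since
$(1+W)/2\in\mathcal W_p$, we conclude that $N_p(h)\lesssim1$.

\appendix

\section{A Remark on Carleson Constants}

The two scales of constants in Theorem~\ref{t.main} are related as follows. The
device of combining powers of the test function with the Riesz projection is also
used in \cite{cd,lpr}.

\begin{lemma}\label{l.const}
Let $\mu$ be a positive measure on $\D^2$, and $1<p<2<q<\infty$.
\begin{itemize}
\item[(a)] $K_q(\mu)\lesssim[\mu]_4$ and $K_2(\mu)\lesssim[\mu]_{-4}$.
\item[(b)] $[\mu]_{-4}\lesssim K_p(\mu)$.
\item[(c)] If $\Phi=(\Phi_1,\dots,\Phi_N)$ has components in $H^2$, then, uniformly
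in $N$,
\[
 \mu\{\abs\Phi>1\}\lesssim[\mu]_{-4}\int_{\T^2}\Psi_{-4}(\abs\Phi)\,dm .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Given $f\in H^2$ and $\lambda>0$, write $f=f_1+f_0$, where
\[
 f_1=P_{++}(f\one_{\{\abs f>\lambda\}}),\qquad
 f_0=P_{++}(f\one_{\{\abs f\le\lambda\}}).
\]
For each integer $k\ge1$ we have $f_0^k\in H^2$, and
\begin{equation}\label{e.cut}
 \mu\{\abs f>2\lambda\}\le\mu\{\abs{f_1/\lambda}>1\}+\mu\{\abs{(f_0/\lambda)^k}>1\}.
\end{equation}

For (a), apply the definition of $[\mu]_a$ to both terms. In the first use
\eqref{e.modular}. In the second use $\Psi_a(t)\lesssim t^2+t^3$ and the boundedness
of $P_{++}$ on $L^{2k}$ and $L^{3k}$. This gives
\[
 \mu\{\abs f>2\lambda\}\lesssim[\mu]_a\Bigl(
 \int_{\{\abs f>\lambda\}}\Psi_a(\abs f/\lambda)\,dm
 +\int_{\{\abs f\le\lambda\}}\abs{f/\lambda}^{2k}\,dm\Bigr).
\]
Multiply by $\lambda^{r-1}$, where $r\ge2$, and integrate in $\lambda$. We get
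\[
 K_r(\mu)\lesssim[\mu]_a\Bigl(\int_1^\infty\Psi_a(t)\,t^{-r-1}\,dt
 +\int_0^1t^{2k-r-1}\,dt\Bigr).
\]
If $2k>r$, both integrals are finite for $(a,r)=(4,q)$ and for $(a,r)=(-4,2)$.

For (b), take $\lambda=\frac12$ and $k=2$ in \eqref{e.cut}. Chebyshev's inequality
and the boundedness of $P_{++}$ on $L^p$ and $L^{2p}$ give
\[
 \mu\{\abs f>1\}\lesssim K_p(\mu)\int_{\T^2}\min(\abs f^p,\abs f^{2p})\,dm
 \lesssim K_p(\mu)\int_{\T^2}\Psi_{-4}(\abs f)\,dm .
\]

For (c), let $f_\varepsilon=2\sum_i\varepsilon_i\Phi_i$ with independent random signs
$\varepsilon_i$. If $\abs{\Phi(z)}>1$, the Paley--Zygmund inequality shows that
$\abs{f_\varepsilon(z)}>1$ with probability at least $3/16$. Hence
\[
 \mu\{\abs\Phi>1\}\lesssim[\mu]_{-4}\int_{\T^2}
 \E_\varepsilon\Psi_{-4}(\abs{f_\varepsilon})\,dm .
\]
Finally $\Psi_{-4}(st)\le(1+s^2)\Psi_{-4}(t)$, so that
$\E_\varepsilon\Psi_{-4}(\abs{f_\varepsilon})\le5\,\Psi_{-4}(\abs\Phi)$.
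\end{proof}

\end{document}
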